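\documentclass[oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Div}{Div}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\one}{\mathbbm 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\oH}{\overline H}

\title{The optimal range for the homology of the Brauer algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

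\begin{abstract}
We determine exactly how far the homology of the Brauer algebra $\Br_n(R,\delta)$ agrees with that of the symmetric group, for every even $n$, every commutative ring $R$ and every parameter $\delta$. The two always agree in degrees up to $n-2$, and this is the best range independent of $R$ and $\delta$. In general the first discrepancy is governed by the smallest prime factor of $n(n-2)$ that is not invertible in $R/\delta R$. We express the discrepancy in all degrees in terms of a differential graded algebra of loops, and over a field we list all the degrees in which it is nonzero.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Boyd, Hepworth and Patzt~\cite{BHP} proved that the Brauer algebra $\Br_n(R,\delta)$ and the symmetric group $\fS_n$ have the same homology in degrees $i\le\frac{n-1}2$, and asked whether this range can be improved. Boyde~\cite{Boyde} settled the case of odd $n$. Here we settle the even case, finding the optimal range for each pair $(R,\delta)$.

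\subsection{Homological stability for diagram algebras}

Homological stability for the symmetric groups goes back to Nakaoka~\cite{Nak}. Hepworth~\cite{Hep} and Boyd--Hepworth~\cite{BH} carried the subject over to families of augmented algebras, treating the Iwahori--Hecke and Temperley--Lieb algebras respectively. For the Brauer algebras, \cite{BHP} proves the range quoted above, and an isomorphism in all degrees when $\delta$ is invertible.

Later work showed that the parity of $n$ matters. Sroka~\cite{Sroka} proved that Temperley--Lieb algebras on an odd number of strands have no homology in positive degrees. Boyde~\cite[Theorems 1.3 and 1.4]{Boyde} proved that for odd $n$ the homologies of $\Br_n(R,\delta)$ and $\fS_n$ agree in all degrees, and that the same holds for even $n$ once the diagrams without through strands are factored out. For the even Brauer algebras themselves, the range of~\cite{BHP} is the best that we know of. Fisher and Graves~\cite{FG} record its sharpness for even $n>2$ as unknown.

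The work closest to ours is that of Boyd, Boyde, Randal-Williams and Sroka~\cite{BBRS}. They identify the positive-degree homology of an even Temperley--Lieb algebra with a shift of the homology of a \emph{dga of planar loops}, and give a small model for this dga. Theorem~\ref{thmD} below is the Brauer counterpart of the first of these results.

\subsection{Brauer algebras}

Fix a commutative ring $R$ and an element $\delta\in R$. An \emph{$(a,b)$-diagram} is a perfect matching of $a$ numbered nodes on the left together with $b$ numbered nodes on the right. Its left-to-right connections are its \emph{through strands}. Let $\Br(a,b)$ be the free $R$-module on these diagrams. The product $\Br(a,b)\otimes\Br(b,c)\to\Br(a,c)$ glues two diagrams along their $b$ common nodes and trades each closed loop for a factor $\delta$. The Brauer algebra is $\Br_n=\Br_n(R,\delta)=\Br(n,n)$.

Diagrams with $n$ through strands are permutations, so there is an inclusion $\iota\colon R\fS_n\to\Br_n$. Killing all other diagrams gives a retraction $\pi\colon\Br_n\to R\fS_n$. The trivial module $\one$ is pulled back along $\pi$, and the \emph{homology} of $\Br_n$ is $\Tor_*^{\Br_n}(\one,\one)$. Since $\pi\iota$ is the identity, the induced map $\iota_*$ is split injective. We write $\oH_i$ for its cokernel, so that
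\[
\Tor_i^{\Br_n}(\one,\one)\cong H_i(\fS_n;R)\oplus\oH_i .
\]

\subsection{Results}

Throughout, $n=2m$ is positive and even. We begin with the range that is valid for all $R$ and $\delta$.

\begin{atheorem}\label{thmA}
Let $n\ge4$. The map $\iota_*\colon H_i(\fS_n;R)\to\Tor_i^{\Br_n}(\one,\one)$ is an isomorphism for $i\le n-2$, and $\oH_{n-1}\cong R/(2,\delta)$. If $(2,\delta)\ne R$, then $\iota_*$ fails to be surjective in every degree $i\ge n-1$.
\end{atheorem}

When $2$ is invertible modulo $\delta$ the range is longer. For a prime $p$, put
\[
i_p=n-1+2(p-2)\lfloor m/p\rfloor .
\]

\begin{atheorem}\label{thmB}
Let $n=2m\ge4$.
\begin{enumerate}[(a)]
\item If $m(m-1)$ is invertible in $R/\delta R$, then $\iota_*$ is an isomorphism in all degrees.
\item Otherwise, let $p$ be the smallest prime factor of $m(m-1)$ that is not invertible in $R/\delta R$. Then $\iota_*$ is an isomorphism for $i<i_p$, and
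\[
\oH_{i_p}\cong R/(p,\delta)\neq0 .
\]
\end{enumerate}
\end{atheorem}

For example, part (a) and Boyde's theorem show that $\Br_n(\mathbb C,0)$ has no homology in positive degrees unless $n=2$. This case was singled out in~\cite{BHP}; it can also be approached through block theory~\cite{CDM}. Over a field we can decide every degree, including those beyond $i_p$, and one isolated isomorphism appears.

\begin{atheorem}\label{thmC}
Let $n=2m\ge4$ and let $R$ be a field. Then $\iota_*$ is an isomorphism in all degrees, unless $\delta=0$ and the characteristic of $R$ is a prime $p$ dividing $m(m-1)$. In that case, $\iota_*$ is an isomorphism in degree $i$ if and only if either $i<i_p$, or $p\ge5$ and $i=i_p+4$.
\end{atheorem}

These results rest on a description of $\oH_i$ in all degrees. Let $W_m=\fS_2\wr\fS_m\subseteq\fS_n$. For any wreath product $G\wr\fS_\ell$, let $\sgn$ denote the sign character of the quotient $\fS_\ell$. Let
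\[
N=C_*(W_m;\Z^{\sgn})
\]
be the standard complex of free abelian groups computing group homology. Finally, let $L_n$ be the \emph{dga of loops} of Definition~\ref{def-L}, a non-planar version of the dga of~\cite{BBRS}.

\begin{atheorem}\label{thmD}
For all $R$ and $\delta$, all even $n\ge2$, and all $i$,
\[
\oH_i\cong H_{i-n+1}(N\otimes_\Z N\otimes_\Z L_n).
\]
\end{atheorem}

When $\delta=0$ we give a model for $L_n$ (Theorem~\ref{thm-model}). It leads to the following two calculations.

\begin{atheorem}\label{thmE}
Let $\delta=0$. Put $G_\ell=W_m\times W_m\times(O(2)\wr\fS_\ell)$, and let $\sgn$ be the product of the three sign characters. Then for $i\le 2n-2$,
\[
\oH_i\cong\bigoplus_{\ell\ge0}H_{i-n+1-\ell}(BG_\ell;R^{\sgn}).
\]
\end{atheorem}

\begin{atheorem}\label{thmF}
Let $\phi(t)=\prod_{r\ge1}(1-t^r)$. For $\Br_4(\F_2,0)$ we have
\[
\sum_{i}\dim(\oH_i)\,t^i=\frac{t^3}{(1-t)^2\bigl((1+t)(1-t)^2\phi(t)-t+3t^2-4t^3\bigr)} .
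\]
In particular, the Poincar\'e series of this algebra is not a rational function.
\end{atheorem}

For $n\ge6$ we do not obtain a closed formula for the dimensions in all degrees.

\subsection{Method of proof}

We enlarge $\Br_n$ to the algebra $A$ of all diagrams with $0,2,\dots,n$ nodes on each side. Admitting $2,\dots,n-2$ nodes is a Morita equivalence, whereas $A$ itself has the homology of $\fS_n$. So $\oH_*$ measures the effect of admitting $0$ nodes, and this effect is recorded by a dg quotient in the sense of Drinfeld~\cite{Dri}.

The algebra $A$ has a well-known triangular decomposition; see Sam and Snowden~\cite{SS}. Shapiro's lemma is unavailable for inclusions of Brauer algebras~\cite{BHP}, but it does apply to the two triangular halves of $A$. Each half contributes a copy of $N$ shifted by $m$, by means of a standard Koszul complex (compare~\cite{Pow}). This proves Theorem~\ref{thmD}. Theorems~\ref{thmA} and~\ref{thmB} then follow from the known homology of symmetric groups with sign coefficients~\cite{CLM}.

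To study $L_n$ we separate the loops from one another. A single loop is governed by the dihedral category. This last idea is due to Steinebrunner, who proved its oriented version in~\cite[Section 8]{Ste1} and indicated the unoriented one in~\cite[Section 5.3]{Ste2}.

\subsection{Outline}

Section~\ref{sec-back} sets up the algebra $A$ and bar complexes. Section~\ref{sec-shapiro} contains the Shapiro lemma and the Koszul complex. Theorem~\ref{thmD} is proved in Section~\ref{sec-loops}, and Theorems~\ref{thmA} and~\ref{thmB} in Section~\ref{sec-range}. Section~\ref{sec-model} constructs the model and proves Theorem~\ref{thmE}. Section~\ref{sec-fields} proves Theorems~\ref{thmC} and~\ref{thmF}.

\section{Background}\label{sec-back}

Complexes are homologically graded and bounded below. We write $\Sigma$ for the upward shift, $\simeq$ for a zigzag of quasi-isomorphisms, and $(-)_{hG}$ for derived coinvariants. Unadorned tensor products are over $R$.

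\subsection{The algebra $A$}

\begin{defn}
Let $A=A_n=\bigoplus\Br(a,b)$, summed over $a,b\in\{0,2,\dots,n\}$, where diagrams that cannot be glued multiply to zero. Let $e_a\in\Br(a,a)$ be the identity diagram. Let $U\subseteq A$ be spanned by the diagrams with no right-to-right connection, and $D\subseteq A$ by those with no left-to-left connection.
\end{defn}

Both $U$ and $D$ are unital subalgebras, and no loops form when multiplying in either of them. We have $e_aUe_b=0=e_bDe_a$ for $a<b$, and $e_aUe_a=e_aDe_a=R\fS_a$.

\begin{lem}\label{lem-factor}
Every diagram in $A$ is uniquely a product $ud$, where $u$ is a diagram in $U$ and $d$ is a diagram in $D$ whose through strands preserve the order of the nodes.
\end{lem}

\begin{proof}
Take an $(a,b)$-diagram with $t$ through strands. Then $d$ must be the order-preserving $(t,b)$-diagram with the same right-to-right connections. The left-to-left connections and the through strands then determine $u$.
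\end{proof}

It follows that the ideal $A(1-e_n)A$ is spanned by the diagrams with fewer than $n$ through strands. The quotient map $A\to R\fS_n$ extends $\pi$, and we use it to regard $R\fS_n$-modules as $A$-modules.

Let $\epsilon\colon A\to R$ extract the coefficient of $e_0$. Then
\begin{equation}\label{eq-eps}
e_0u=\epsilon(u)e_0\quad(u\in U),\qquad de_0=\epsilon(d)e_0\quad(d\in D).
\end{equation}
So $\epsilon$ is multiplicative on $U$ and on $D$. We write $R_0$ for $R$ regarded as a module via $\epsilon$. When $\delta=0$, the map $\epsilon$ is multiplicative on all of $A$.

\subsection{Bar complexes and dg quotients}

Let $\cA$ be an $R$-algebra with finitely many orthogonal idempotents $e_a$ summing to $1$. Suppose that each $e_a\cA e_b$ has an $R$-basis, which contains $e_a$ when $a=b$. For a right module $M$ and a left module $M'$, let $B(M,\cA,M')$ be the normalised complex of the simplicial module
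\[
[q]\longmapsto\bigoplus_{a_0,\dots,a_q}Me_{a_0}\otimes e_{a_0}\cA e_{a_1}\otimes\dots\otimes e_{a_{q-1}}\cA e_{a_q}\otimes e_{a_q}M' .
\]
It computes $\Tor^{\cA}_*(M,M')$ if $M$ or $M'$ is $R$-projective.

\begin{defn}
Let $g$ be a sum of some of the $e_a$. Put $\cL(g)_0=\cA$, and $\cL(g)_q=B(\cA g,g\cA g,g\cA)_{q-1}$ for $q\ge1$. We write elements of degree $q$ as $x_0|x_1|\cdots|x_q$. The differential is $\partial=\sum_{j=1}^q(-1)^{j-1}\partial_j$, where $\partial_j$ replaces the $j$th bar by multiplication. The product
\[
(x_0|\cdots|x_q)(y_0|\cdots|y_r)=x_0|\cdots|x_qy_0|\cdots|y_r
\]
makes $\cL(g)$ a dga, and in particular a complex of $\cA$-bimodules.
\end{defn}

\begin{lem}\label{lem-quotient}
\begin{enumerate}[(a)]
\item The complexes $g\cL(g)$ and $\cL(g)g$ are acyclic.
\item For $R$-free modules $M$ and $M'$ there is a natural equivalence
\[
B(M,\cA,M')/B(Mg,g\cA g,gM')\simeq M\Lt_{\cA}\cL(g)\Lt_{\cA}M' .
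\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $h=\sum e_a|e_a$, summed over the idempotents occurring in $g$. Then $\partial h=g$, so $x\mapsto hx$ and $x\mapsto(-1)^{|x|}xh$ are contractions of the two complexes in (a).

For (b), observe that $\cL(g)$ is the mapping cone of the composite
\[
B(\cA g,g\cA g,g\cA)\subseteq B(\cA,\cA,\cA)\xrightarrow{\ \simeq\ }\cA .
\]
As a complex of bimodules it is therefore equivalent to $B(\cA,\cA,\cA)/B(\cA g,g\cA g,g\cA)$. The terms of this quotient are sums of bimodules $\cA e_a\otimes e_b\cA$. So its derived tensor product with $M$ and $M'$ is the ordinary one, which is the left-hand side of (b).
\end{proof}

\section{A Shapiro lemma and a Koszul complex}\label{sec-shapiro}

In this section we reduce $\Tor$ groups over $A$ to $\Tor$ groups over $U$, and compute the ones we need. Reflecting diagrams is an anti-automorphism of $A$ that exchanges $U$ and $D$. Each statement therefore has a mirror image for $D$, which we also use.

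\begin{prop}\label{prop-shapiro}
Let $M$ be a right $R\fS_n$-module.
\begin{enumerate}[(a)]
\item If $P$ is a projective resolution of $M$ over $U$, then $P\otimes_UA$ is a projective resolution of $M$ over $A$. Hence $M\Lt_UX\simeq M\Lt_AX$ for every complex $X$ of left $A$-modules.
\item For every left $R\fS_n$-module $M'$, the map $\Tor^A_*(M,M')\to\Tor^{R\fS_n}_*(M,M')$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem-factor}, $A\cong\bigoplus_dUe_{t(d)}$ as a left $U$-module. Here $d$ runs over the order-preserving diagrams in $D$, and $t(d)$ is the number of left nodes of $d$. So $A$ is projective over $U$, and $M\otimes_UA\cong\bigoplus_dMe_{t(d)}$. Now $Me_t=0$ for $t<n$, and $t(d)=n$ forces $d=e_n$. Thus the action map $M\otimes_UA\to M$ is an isomorphism, which gives (a).

Since $Ue_n=R\fS_n$, a free $R\fS_n$-resolution of $M'$ is also a projective $U$-resolution. Hence the composite
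\[
\Tor_*^U(M,M')\to\Tor_*^A(M,M')\to\Tor_*^{R\fS_n}(M,M')
\]
is an isomorphism. The first map is an isomorphism by (a), and (b) follows.
\end{proof}

\begin{prop}\label{prop-koszul}
For right $R\fS_n$-modules $M$ there is a natural equivalence
\[
M\Lt_UR_0\simeq\Sigma^m\,M\Lt_{RW_m}R^{\sgn}.
\]
\end{prop}

\begin{proof}
For $0\le k\le m$ let $K_k$ be the left $U$-module $Ue_{2k}\otimes_{RW_k}R^{\sgn}$, where $W_k$ is the stabiliser of the matching $\{1,2\},\dots,\{2k-1,2k\}$. A diagram in $e_aUe_{2k}$ is an injection $\{1,\dots,2k\}\to\{1,\dots,a\}$ with a perfect matching on the complement of its image. So $e_aK_k$ is spanned by symbols
\[
(\mu;\,c_1\wedge\dots\wedge c_k),
\]
where $\mu$ is a perfect matching of $\{1,\dots,a\}$ and the $c_j$ are distinct edges of $\mu$. The only relations say that the symbol is alternating in the $c_j$. Define
\[
\partial(\mu;\,c_1\wedge\dots\wedge c_k)=\sum_j(-1)^{j-1}(\mu;\,c_1\wedge\dots\wedge\widehat{c_j}\wedge\dots\wedge c_k).
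\]
A diagram in $U$ acts by renaming nodes and adding to $\mu$ some edges that are not among the $c_j$. Hence $\partial$ is $U$-linear.

For fixed $\mu$ we obtain the augmented chain complex of the simplex whose vertices are the edges of $\mu$. It is acyclic unless $a=0$. Therefore $K_*$ is a resolution of $R_0$.

The group $W_k$ acts freely on the diagrams in $Ue_{2k}$. So if $F$ is a free $RW_k$-resolution of $R^{\sgn}$, then $Ue_{2k}\otimes_{RW_k}F$ is a projective $U$-resolution of $K_k$. This gives
\[
M\Lt_UK_k\simeq Me_{2k}\otimes_{RW_k}F,
\]
which vanishes for $k<m$. The quotient map $K_*\to\Sigma^mK_m$ thus becomes an equivalence on applying $M\Lt_U-$, and the result follows.
\end{proof}

\section{The dga of loops}\label{sec-loops}

\begin{defn}\label{def-L}
Let $f=1-e_0\in A_n$. The \emph{dga of loops} is $L_n=e_0\cL(f)e_0$.
\end{defn}

Thus $L_n$ is $R$ in degree $0$. In degree $q\ge1$ it has a basis of composable strings of diagrams $x_0|\cdots|x_q$, with no nodes at the two ends, between $2$ and $n$ nodes on each bar, and no $x_j$ an identity. Glued together, these diagrams form a family of closed loops. Any string $x_0|x_1$ has at least one loop, and some have exactly one. So
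\begin{equation}\label{eq-H0}
H_0(L_n)=R/\delta R,
\end{equation}
and since $L_n$ is a dga, every $H_j(L_n)$ is an $R/\delta R$-module.

\begin{proof}[Proof of Theorem~\ref{thmD}]
The map $\pi_*$ is the composite
\[
\Tor_*^{\Br_n}(\one,\one)\to\Tor_*^{fAf}(\one,\one)\to\Tor_*^A(\one,\one)\to H_*(\fS_n;R).
\]
The last map is an isomorphism by Proposition~\ref{prop-shapiro}(b).

The first map is also an isomorphism. Indeed, for $2\le a<n$, putting a zigzag into the last strand of $e_a$ writes it as the product of an $(a,a+2)$-diagram and an $(a+2,a)$-diagram. So $e_n$ generates $fAf$ as a two-sided ideal. Apply Lemma~\ref{lem-quotient} with $\cA=fAf$ and $g=e_n$. The homology of $\cL(e_n)$ is annihilated by $e_n$ by part (a), and so is zero. Part (b) then gives the claim.

The middle map is therefore surjective with kernel $\oH_*$. By Lemma~\ref{lem-quotient}(b) and the long exact sequence of the pair of bar complexes,
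\begin{equation}\label{eq-cone}
\oH_i\cong H_{i+1}\bigl(\one\Lt_A\cL(f)\Lt_A\one\bigr).
\end{equation}

Let $P$ be a projective resolution of $\one$ as a right $U$-module, and $P'$ one as a left $D$-module. By Proposition~\ref{prop-shapiro}(a) and its mirror image, the complex in \eqref{eq-cone} is $P\otimes_U\cL(f)\otimes_DP'$.

The projection $\cL(f)\to L_n$, $x\mapsto e_0xe_0$, is a quasi-isomorphism by Lemma~\ref{lem-quotient}(a). By \eqref{eq-eps} it is a map of $(U,D)$-bimodules, if both algebras act on $L_n$ through $\epsilon$. Hence
\[
P\otimes_U\cL(f)\otimes_DP'\simeq(P\otimes_UR_0)\otimes L_n\otimes(R_0\otimes_DP').
\]
The two outer factors are complexes of projective $R$-modules. By Proposition~\ref{prop-koszul}, each is homotopy equivalent to $\Sigma^mN\otimes_\Z R$. The complex in \eqref{eq-cone} is therefore equivalent to $\Sigma^nN\otimes_\Z N\otimes_\Z L_n$.
\end{proof}

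\section{Proofs of Theorems \ref{thmA} and \ref{thmB}}\label{sec-range}

In this section $m\ge2$. Then $H_0(N)=\Z/2$, and all the groups $H_j(N)$ are finite. We first locate their lowest $p$-torsion. Put $d_p=(p-2)\lfloor m/p\rfloor$, so that $i_p=n-1+2d_p$.

\subsection{Homology with sign coefficients}

\begin{lem}\label{lem-N}
Let $p$ be a prime. If $p\nmid m(m-1)$, then $H_*(N)$ has no $p$-torsion. If $p\mid m(m-1)$, then the following hold.
\begin{enumerate}[(a)]
\item The $p$-primary part of $H_j(N)$ is zero for $j<d_p$, and is $\Z/p$ for $j=d_p$.
\item The group $H_{d_p+j}(N\otimes_\Z\F_p)$ is nonzero for $j=0,1$. It is zero for $j=2,3,4$ if $p\ge5$, and nonzero for $j=4$ if $p=3$.
\end{enumerate}
\end{lem}

\begin{proof}
For $p=2$ this follows from $H_0(N)=\Z/2$, so let $p$ be odd. The kernel of $W_m\to\fS_m$ is a $2$-group, so after localising at $p$ we may replace $N$ by $C_*(\fS_m;\Z^{\sgn})$. Shifted up by $m$, this is the reduced chain complex of the extended power $(E\fS_m)_+\wedge_{\fS_m}(S^1)^{\wedge m}$.

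We use the calculation of the homology of extended powers in~\cite[Chapter I, Section 4]{CLM}. Summed over all $m\ge0$, their reduced mod $p$ homology is a free graded-commutative algebra, on which the Bockstein $\beta$ is a derivation. We refer to $m$ as the \emph{rank}. There is one generator $x$ of rank $1$, and it has degree $1$. The generators of rank $p$ are the $\beta^\varepsilon Q^sx$ with $s\ge1$ and $\varepsilon\in\{0,1\}$. Every generator other than $x$ has the form $\beta^\varepsilon Q^sy$, where $y$ is a generator and $2s>|y|$. Such a class has degree $|y|+2s(p-1)-\varepsilon$, and its rank is $p$ times that of $y$.

Since $x^2=0$, nonzero monomials occur only in ranks $m=pk+\eta$ with $\eta\in\{0,1\}$. This proves the first assertion. For a monomial $z$ of rank $pk$ not involving $x$, put $\sigma(z)=|z|-(2p-2)k$. The function $\sigma$ is additive, and $x^\eta z$ corresponds to a class of $H_*(N\otimes_\Z\F_p)$ of degree
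\[
\eta+|z|-m=d_p+\sigma(z).
\]
On generators we have
\begin{align*}
\sigma(\beta^\varepsilon Q^sx)&=2(s-1)(p-1)+1-\varepsilon,\\
\sigma(\beta^\varepsilon Q^sy)&=p\,\sigma(y)+(p-1)(2s-|y|)-\varepsilon\qquad(y\ne x).
\end{align*}
Thus $\sigma(\beta Q^1x)=0$ and $\sigma(Q^1x)=1$. All other generators apart from $x$ have $\sigma\ge2p-3$, by induction on the rank. Indeed, if $y=\beta Q^1x$ then $|y|$ is even, so $2s-|y|\ge2$, and for any other $y\neq x$ we have $\sigma(y)\ge1$.

As $m\ge2$ we have $k\ge1$. The only monomials of rank $m$ with $\sigma<2p-3$ are then
\[
x^\eta(\beta Q^1x)^k\qquad\text{and}\qquad x^\eta(\beta Q^1x)^{k-1}Q^1x,
\]
with $\sigma=0$ and $\sigma=1$. The Bockstein sends the second to the first, up to sign. This proves (a), and also (b) except for its last claim. For that claim, take $x^\eta(\beta Q^1x)^{k-1}\beta Q^2x$, which has $\sigma=4$ when $p=3$.
\end{proof}

\begin{lem}\label{lem-monotone}
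If $p<q$ are primes dividing $m(m-1)$, then $d_p<d_q$.
\end{lem}

\begin{proof}
Write $m=pk+\eta=qk'+\eta'$ with $\eta,\eta'\in\{0,1\}$. Then $k\ge k'\ge1$, and $k=k'$ forces $\eta>\eta'$. Hence $d_p=m-(2k+\eta)<m-(2k'+\eta')=d_q$.
\end{proof}

\subsection{The ranges}

Write $T_a=H_a(N\otimes_\Z N)$, a finite abelian group. Since $N\otimes_\Z N$ is free, Theorem~\ref{thmD} and the K\"unneth theorem give exact sequences of $R$-modules
\begin{equation}\label{eq-kunneth}
0\to\bigoplus_{a+b=j}T_a\otimes_\Z H_b(L_n)\to\oH_{n-1+j}\to\bigoplus_{a+b=j-1}\Tor_1^\Z(T_a,H_b(L_n))\to0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The outer terms vanish for $j<0$. For $j=0$, equation \eqref{eq-H0} gives $\oH_{n-1}\cong\Z/2\otimes_\Z R/\delta R=R/(2,\delta)$.

Let $j\ge0$. Since $H_0(N)=\Z/2$, the K\"unneth theorem shows that $T_j$ has a direct summand
\[
(H_j(N)\otimes_\Z\Z/2)\oplus\Tor_1^\Z(H_{j-1}(N),\Z/2)\cong H_j(W_m;\F_2).
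\]
This is nonzero, because $W_m$ retracts onto a subgroup of order $2$. So $T_j$ has a summand $\Z/2$, and \eqref{eq-kunneth} embeds $R/(2,\delta)$ in $\oH_{n-1+j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The $H_b(L_n)$ are $R/\delta R$-modules. So the $q$-primary part of $T_*$ contributes nothing to \eqref{eq-kunneth} if the prime $q$ is invertible in $R/\delta R$. By Lemma~\ref{lem-N}, this part is zero if $q\nmid m(m-1)$. This proves (a).

If $q\mid m(m-1)$, then Lemma~\ref{lem-N}(a) shows that the $q$-primary part of $T_*$ begins with $\Z/q$ in degree $2d_q$. By Lemma~\ref{lem-monotone}, the outer terms of \eqref{eq-kunneth} therefore vanish for $j<2d_p$. For $j=2d_p$ the only surviving term is $\Z/p\otimes_\Z H_0(L_n)=R/(p,\delta)$.
\end{proof}

\section{A model for the dga of loops}\label{sec-model}

From now on $\delta=0$. We study $L_n$ through the complex
\[
C_n=B(R_0,A_n,R_0),
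\]
where we also allow $n=0$. We write $C_\infty$ and $L_\infty$ for the unions over all even $n$.

A basis of $C_n$ consists of the composable strings of non-identity diagrams that begin and end with $0$ nodes. We call the columns of nodes in a string its \emph{levels}. The \emph{weight} of a string is the number of loops it forms. A face map either preserves the weight or gives zero, so $C_n$ and $L_n$ split into summands $C_n(\ell)$ and $L_n(\ell)$ of weight $\ell$. Put $V_n=C_n(1)=\Sigma L_n(1)$, with $V_0=0$.

Cutting a string at all its empty levels identifies $C_n$ with the bar construction of the connected dga $L_n$. The coproduct cuts at a single empty level. The standard bar--cobar resolution is then a weight-preserving quasi-isomorphism of dgas
\begin{equation}\label{eq-cobar}
\Omega C_n\xrightarrow{\ \simeq\ }L_n ,
\end{equation}
where $\Omega$ denotes the cobar construction.

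\subsection{Filtering by the number of nodes}

We shall need to treat several strings at once. Let $I$ be a finite set. Let $\Gamma\subset\{0,2,4,\dots\}^I$ be finite, nonempty and downward closed for the product order. Put
\[
A_\Gamma=\bigoplus_{a,b\in\Gamma}\bigotimes_{i\in I}\Br(a_i,b_i),\qquad C_\Gamma=B(R_0,A_\Gamma,R_0),
\]
and define $U_\Gamma,D_\Gamma\subseteq A_\Gamma$ factor by factor. Write $[0,\gamma]=\{a:a\le\gamma\}$.

\begin{lem}\label{lem-top}
\begin{enumerate}[(a)]
\item If $\gamma\ne0$ is maximal in $\Gamma$, then the inclusion induces a quasi-isomorphism $C_{[0,\gamma]}/C_{[0,\gamma]\setminus\gamma}\to C_\Gamma/C_{\Gamma\setminus\gamma}$.
\item For $n=2m\ge2$ we have $C_n/C_{n-2}\simeq\Sigma^n(J\otimes J)_{h\fS_n}$, where $J=R\fS_n\otimes_{RW_m}R^{\sgn}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G=\prod_i\fS_{\gamma_i}$ and $g=1-e_\gamma$. Lemma~\ref{lem-factor} holds in $A_\Gamma$ because $\Gamma$ is downward closed. Maximality of $\gamma$ gives $A_\Gamma/A_\Gamma gA_\Gamma=RG$ and $U_\Gamma e_\gamma=e_\gamma D_\Gamma=RG$. These are the only facts used to prove Proposition~\ref{prop-shapiro}, which therefore holds for $A_\Gamma$ and $G$.

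Part (b) of that proposition says that $X\to RG\Lt_{A_\Gamma}X$ is an equivalence when $X$ is an $RG$-module. It is then an equivalence for every complex of $A_\Gamma$-modules whose homology is annihilated by $g$. By Lemma~\ref{lem-quotient}(a), this applies to $\cL(g)$. As $\cL(g)$ consists of projective left modules, the bimodule map
\[
\cL(g)\longrightarrow RG\otimes_{A_\Gamma}\cL(g)=RG
\]
is a quasi-isomorphism. Lemma~\ref{lem-quotient}(b) and Proposition~\ref{prop-shapiro}(a) now give equivalences
\[
C_\Gamma/C_{\Gamma\setminus\gamma}\simeq R_0\Lt_{A_\Gamma}RG\Lt_{A_\Gamma}R_0\simeq R_0\Lt_{D_\Gamma}RG\Lt_{U_\Gamma}R_0 .
\]
If we compute the derived tensor products with bar complexes, these equivalences are natural for the inclusion $[0,\gamma]\subseteq\Gamma$. The last complex then involves only elements $a\le\gamma$, so it is the same for $\Gamma$ and for $[0,\gamma]$. This proves (a). For (b), take $|I|=1$, and apply Proposition~\ref{prop-koszul} and its mirror image with $M=R\fS_n$.
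\end{proof}

\begin{lem}\label{lem-stable}
The homology of $L_\infty/L_n$ vanishes in degrees at most $n$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem-top}(b), the homology of $C_\infty/C_n$ lies in degrees at least $n+2$. The positive-weight parts $\bar C_n$ and $\bar C_\infty$ are $R$-free and lie in degrees at least $2$. So for each $r$, the homology of $(\Sigma^{-1}\bar C_\infty)^{\otimes r}/(\Sigma^{-1}\bar C_n)^{\otimes r}$ lies in degrees at least $n+1$. Now filter the cobar constructions by word length, which is bounded in each weight, and use \eqref{eq-cobar}.
\end{proof}

\begin{lem}\label{lem-shuffle}
Let $S_\Gamma=\sum_{a\in\Gamma}\bigotimes_iC_{a_i}\subseteq C_\infty^{\otimes I}$. The shuffle map $S_\Gamma\to C_\Gamma$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
We use induction on $|\Gamma|$. If $\Gamma=[0,\gamma]$, this is the Eilenberg--Zilber theorem. Otherwise choose a maximal $\gamma\in\Gamma$. The claim holds for the smaller sets $\Gamma\setminus\gamma$, $[0,\gamma]$ and $[0,\gamma]\setminus\gamma$. Comparing bases shows that $S_\Gamma/S_{\Gamma\setminus\gamma}=S_{[0,\gamma]}/S_{[0,\gamma]\setminus\gamma}$. Lemma~\ref{lem-top}(a) and the five lemma complete the proof.
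\end{proof}

\subsection{Separating the loops}

A \emph{twisted coalgebra} $E$ consists of complexes $E(I)$ for nonempty finite sets $I$, with coassociative maps $E(I\sqcup I')\to E(I)\otimes E(I')$, all natural for bijections. Its cobar construction is
\[
\Omega E(I)=\bigoplus\Sigma^{-1}E(I_1)\otimes\dots\otimes\Sigma^{-1}E(I_r),
\]
summed over ordered partitions of $I$ into nonempty blocks, with the usual cobar differential. Filtering by $r$ shows that $\Omega$ preserves quasi-isomorphisms between $R$-free twisted coalgebras. Our main example is
\[
E_n(I)=\sum_{\sum a_i\le n}\ \bigotimes_{i\in I}V_{a_i}\ \subseteq\ V_\infty^{\otimes I},
\]
whose coproducts are the inclusions. We abbreviate $\{1,\dots,\ell\}$ to $\ell$.

\begin{thm}\label{thm-model}
For $2\le n\le\infty$ and $\ell\ge1$,
\[
C_n(\ell)\simeq E_n(\ell)_{h\fS_\ell}\qquad\text{and}\qquad L_n(\ell)\simeq(\Omega E_n(\ell))_{h\fS_\ell}.
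\]
The coproduct $C_n(2)\to V_n\otimes V_n$ corresponds to the transfer $E_n(2)_{h\fS_2}\to E_n(2)$, followed by the inclusion.
\end{thm}

\begin{proof}
Our constructions are compatible with increasing $n$, so assume that $n$ is finite. Let $\widetilde C(I)$ be the complex of strings in $C_n$ whose loops are labelled bijectively by $I$. Let $\Gamma=\{a:\sum a_i\le n\}$, and let $C'(I)$ be the summand of $C_\Gamma$ with exactly one loop in each coordinate.

Both are twisted coalgebras. The coproduct for $I\sqcup I'$ cuts a string at an empty level having the loops of $I$ on its left and those of $I'$ on its right. It is zero if there is no such level. We construct quasi-isomorphisms of twisted coalgebras
\[
\widetilde C\xrightarrow{\ \rho\ }C'\longleftarrow E_n .
\]

The right-hand map is the shuffle map. It is a quasi-isomorphism by Lemma~\ref{lem-shuffle}, and it is natural for bijections because the shuffle map is symmetric. It respects coproducts, since a shuffle can be cut exactly when all the diagrams indexed by $I$ precede all those indexed by $I'$.

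The map $\rho$ regards each loop as a string of its own, by deleting the other loops and renumbering the remaining nodes in order. It is a simplicial map and respects coproducts. Choose a total order on $I$. Stacking the loops in this order defines a simplicial section $s$ of $\rho$. The composite $s\rho$ sorts the nodes at each level by label, keeping the order of nodes with equal labels. Given a $q$-simplex and a monotone map $\theta\colon[q]\to[1]$, sort only the levels $j$ with $\theta(j)=1$. This rule commutes with faces and degeneracies, so it is a simplicial homotopy from the identity to $s\rho$. Hence $\rho$ is a quasi-isomorphism.

The group $\fS_\ell$ acts freely on the bases of $\widetilde C(\ell)$ and $\Omega\widetilde C(\ell)$. The coinvariants are $C_n(\ell)$ and the weight $\ell$ part of $\Omega C_n$ respectively. Together with \eqref{eq-cobar}, this gives both equivalences. Finally, the coproduct of a string with two loops is the sum of the coproducts of its two labellings, which proves the last statement.
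\end{proof}

\begin{prop}\label{prop-free}
We have $L_\infty(\ell)\simeq(L_\infty(1)^{\otimes\ell})_{h\fS_\ell}$. The product of two homology classes $u,v$ of weight $1$ corresponds to the image of $u\otimes v$.
\end{prop}

\begin{proof}
Here $E_\infty(I)=V_\infty^{\otimes I}$. Ordered partitions of $\{1,\dots,\ell\}$ into $r$ blocks index the $(\ell-r)$-dimensional faces of the permutohedron. In this way $\Omega E_\infty(\ell)$ is the tensor product of $(\Sigma^{-1}V_\infty)^{\otimes\ell}$ with the cellular chain complex of that polytope. The augmentation is therefore a quasi-isomorphism
\[
\Omega E_\infty(\ell)\longrightarrow(\Sigma^{-1}V_\infty)^{\otimes\ell}=L_\infty(1)^{\otimes\ell}.
\]
On partitions into singletons it reorders the factors with Koszul signs, and on other partitions it is zero. So it is equivariant, and Theorem~\ref{thm-model} gives the equivalence. This map and those in the proof of Theorem~\ref{thm-model} respect concatenation of cobar words, which gives the statement about products.
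\end{proof}

\subsection{A single loop}

The \emph{dihedral category} $\Xi$ has objects $1,2,\dots$. A morphism $j\to j'$ is a map $\alpha\colon\Z\to\Z$, taken modulo $\alpha\sim\alpha+j'$, that is either nondecreasing with $\alpha(t+j)=\alpha(t)+j'$, or nonincreasing with $\alpha(t+j)=\alpha(t)-j'$. The nondecreasing maps form Connes' cyclic category $\Xi^+$. We use the known equivalences $B\Xi^+\simeq BSO(2)$ from~\cite{Con} and $B\Xi\simeq BO(2)$ from~\cite[Proposition 3.11]{Lod}. Let $\Xi_{\le m}$ be the full subcategory on $1,\dots,m$.

\begin{prop}\label{prop-dihedral}
We have $L_n(1)\simeq\Sigma C_*(B\Xi_{\le m};R)$, compatibly as $n=2m$ increases. In particular $L_\infty(1)\simeq\Sigma C_*(BO(2);R)$.
\end{prop}

\begin{proof}
Consider the category whose objects are the one-loop strings $x|y$ in $L_n$. A morphism $x|y\to x'|y'$ is a diagram $z$ with $xz=x'$ and $y=zy'$. In a one-loop string $x|z_1|\cdots|z_q|y$ the loop meets every bar, so removing some but not all of the bars never closes it. Such strings are therefore the $q$-simplices of the nerve, and $\Sigma^{-1}L_n(1)$ is the normalised chain complex of this nerve. We show that the category is equivalent to $\Xi_{\le m}$.

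After renaming nodes, each object is isomorphic to a standard one $x_j|y_j$ with $1\le j\le m$. Its nodes are $t^-$ and $t^+$ for $t\in\Z/j$. The $t$th arc of $x_j$ joins $t^-$ to $t^+$, and $y_j$ joins $t^+$ to $(t+1)^-$. Orient the loop from $t^-$ to $t^+$ along $x_j$.

Let $z\colon x_j|y_j\to x_{j'}|y_{j'}$ be a morphism. The loop $x_j|z|y_{j'}$ is identified with the loops of both source and target, and each arc of $x_j$ lies in one arc of $x_jz=x_{j'}$. In the universal cover both families of arcs are numbered by $\Z$, and containment defines a morphism $\alpha\colon j\to j'$ of $\Xi$. It is nondecreasing exactly when the two orientations agree. This assignment respects composition.

Each nondecreasing $\alpha$ arises from exactly one $z$, as follows. If $\alpha^{-1}(u)$ is empty, then $z$ joins the right nodes $u^-$ and $u^+$. If $\alpha^{-1}(u)=\{s,\dots,t\}$, then $z$ has through strands from $s^-$ to $u^-$ and from $t^+$ to $u^+$, and joins the left nodes $r^+$ and $(r+1)^-$ for $s\le r<t$. The nonincreasing case follows by composing with the automorphism $t^\pm\mapsto(-t)^\mp$ of $x_j|y_j$.
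\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmE}]
If $i\le2n-2$ then $i-n+1\le n-1$, so Lemma~\ref{lem-stable} lets us replace $L_n$ by $L_\infty$ in Theorem~\ref{thmD}. Propositions~\ref{prop-free} and~\ref{prop-dihedral} give
\[
L_\infty(\ell)\simeq\bigl((\Sigma C_*(BO(2);R))^{\otimes\ell}\bigr)_{h\fS_\ell}\simeq\Sigma^\ell C_*\bigl(B(O(2)\wr\fS_\ell);R^{\sgn}\bigr),
\]
where the sign comes from permuting the $\ell$ suspensions. Tensoring with $N\otimes_\Z N$ gives $\Sigma^\ell C_*(BG_\ell;R^{\sgn})$.
\end{proof}

\section{Proofs of Theorems \ref{thmC} and \ref{thmF}}\label{sec-fields}

\begin{lem}\label{lem-classes}
Let $R$ be a field of odd characteristic $p\le m$, and let $\delta=0$. Then $H_j(L_n)\ne0$ for $j=0,1$, and for $j=4r+1$ and $j=4r+2$ with $r\ge1$. If $p\ge5$, then $H_j(L_n)=0$ for $j=2,3,4$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop-dihedral}, $H_*(L_\infty(1))$ has a basis $v_0,v_1,\dots$ with $|v_r|=4r+1$. We claim that these classes lift to $L_n$.

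Omitting the identification $\alpha\sim\alpha+j'$ gives a central extension of $\Xi^+$ by $\Z$, and hence a class $c\in H^2(B\Xi^+;\Z)$. Over the automorphism group $\Z/p$ of the object $p$, this extension is $\Z\xrightarrow{p}\Z\to\Z/p$. So every power of $c$ has nonzero image in $H^*(\Z/p;R)$. As $B\Xi^+\simeq BSO(2)$, it follows that $H_*(\Z/p;R)\to H_*(B\Xi^+;R)$ is surjective. The map $B\Xi^+\to B\Xi$ is a double cover up to homotopy, so it too is surjective on homology with coefficients in $R$. The composite factors through $B\Xi_{\le m}$, and the claim follows.

By Proposition~\ref{prop-free}, for $\ell<p$ the homology of $L_\infty(\ell)$ is the $\ell$th exterior power of the span of the $v_r$. So $v_0v_r\ne0$ for $r\ge1$, and the product of the lifts is a nonzero class in $H_{4r+2}(L_n)$. If $p\ge5$, only weights $\ell\le4<p$ contribute to degrees at most $4$, so $H_j(L_\infty)=0$ for $j=2,3,4$. Since then $n\ge10$, Lemma~\ref{lem-stable} gives the same for $L_n$.
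\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
By Theorems~\ref{thmA} and~\ref{thmB}, we may assume that $\delta=0$, that $p$ is odd and divides $m(m-1)$, and that $i=i_p+j$ with $j\ge0$. In particular $p\le m$. Put $T'_a=H_{2d_p+a}(N\otimes_\Z N\otimes_\Z R)$, which is zero for $a<0$. Theorem~\ref{thmD} gives
\[
\oH_{i_p+j}\cong\bigoplus_{a+b=j}T'_a\otimes H_b(L_n).
\]
By Lemma~\ref{lem-N}(b), $T'_a\ne0$ for $a=0,1,2$. By Lemma~\ref{lem-classes}, $H_b(L_n)\ne0$ for $b=0,1,5,6,9,10,\dots$. The resulting sums $a+b$ cover every $j\ne4$.

It remains to treat $j=4$. If $p=3$ then $T'_4\ne0$, so the sum is nonzero. If $p\ge5$ then $T'_3=T'_4=0$ and $H_b(L_n)=0$ for $b=2,3,4$, so the sum is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmF}]
Let $R=\F_2$. We write $X(t)$ for the Poincar\'e series of a graded vector space $X$.

\emph{Step 1: the algebra $H^*(C_4)$.} The category $\Xi_{\le1}$ is the group $\Z/2$. Recording whether a morphism reverses the order retracts $\Xi$ onto it. So by Proposition~\ref{prop-dihedral}, $H^*(V_4)$ surjects onto $Y=H^*(V_2)$, and $Y(t)=t^2/(1-t)$.

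We have $E_2(\ell)=0$ for $\ell\ge2$, so Theorem~\ref{thm-model} gives $H^*(C_2)=R\oplus Y$, and $H^*(C_4)$ surjects onto this. The group $\fS_4$ has two orbits on ordered pairs of perfect matchings. Their stabilisers are a dihedral group of order $8$ and a Klein four-group, and both have mod $2$ Poincar\'e series $(1-t)^{-2}$. By Lemma~\ref{lem-top}(b), the series of $H^*(C_4)$ is therefore $1+Y(t)+2t^4/(1-t)^2$.

Next, $E_4(2)=V_2\otimes V_2$ and $E_4(\ell)=0$ for $\ell\ge3$. So $H^*(C_4)$ lies in weights at most $2$. The image of the transfer in $H_*(V_2)^{\otimes2}$ is the image of $1+\tau$, where $\tau$ swaps the factors. Its annihilator in $Y\otimes Y$ is spanned by the elements $y\otimes y$. By Theorem~\ref{thm-model}, the product of classes of weight $1$ thus factors as
\[
H^*(V_4)^{\otimes2}\twoheadrightarrow\Lambda^2Y\hookrightarrow H^*(C_4(2)).
\]
Hence $H^*(C_4)=Q\oplus Z$, where $Q=\Lambda Y/\Lambda^{\ge3}Y$ and $Z$ is annihilated by all classes of positive weight. Writing $\lambda(t)$ for the series of $\Lambda^2Y$, we have $Z(t)=2t^4/(1-t)^2-\lambda(t)$.

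\emph{Step 2: reduction to $Q$.} Transfer the coalgebra structure of $C_4$ to a weight-preserving $A_\infty$-structure on its homology. The higher coproducts on reduced homology take values in weights at least $3$, so they vanish. By \eqref{eq-cobar}, $L_4\simeq\Omega H_*(C_4)$. This is the free product of $\Omega(Q^\vee)$ with the tensor algebra on $\Sigma^{-1}Z^\vee$. If $P_L$ and $P_Q$ are the series of $H_*(L_4)$ and $H_*(\Omega(Q^\vee))$, then
\[
1/P_L=1/P_Q-Z(t)/t .
\]
Here $P_Q$ is also the series of $\Tor^Q(R,R)$, where a class of homological degree $s$ and internal degree $d$ counts as $t^{d-s}$. We keep this convention in the next step.

\emph{Step 3: the series $P_Q$.} What follows is an instance of L\"ofwall's formula~\cite{Lof}, which we derive directly. The Cartan resolution of $R$ over $\Lambda Y$ is $\Lambda Y\otimes\Div^sY$ in homological degree $s$, where $\Div$ denotes divided powers. Its differential raises the exterior degree by one. The series of $\Div Y$ is $1/\phi$.

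The quotient $F=Q\otimes\Div Y$ is a minimal complex of free $Q$-modules. Let $X$ be a graded complement to the boundaries in $\Lambda^2Y\otimes\Div Y$. Then $X$ is a subcomplex of trivial $Q$-modules with zero differential, and $F/X\simeq R$. Counting dimensions in $F/X$ gives
\[
X(t)=\bigl(\lambda(t)-tY(t)+t^2\bigr)/\phi-t^2 .
\]
The map $R\Lt_QX\to R\Lt_QF\simeq R\otimes_QF$ is zero, since $X$ maps to zero in $R\otimes_QF$. The long exact sequence then gives $P_Q=1/\phi+t^{-1}X(t)P_Q$, that is,
\[
1/P_Q=(1+t)\phi-t+Y(t)-\lambda(t)/t .
\]

Combining the three steps,
\[
\frac1{P_L}=(1+t)\phi-t+\frac{t^2}{1-t}-\frac{2t^3}{(1-t)^2}=(1+t)\phi-\frac{t-3t^2+4t^3}{(1-t)^2}.
\]
Since $W_2$ is dihedral of order $8$, Theorem~\ref{thmD} shows that the series of $\oH_*$ is $t^3P_L/(1-t)^4$. This is the stated formula.

By Euler's pentagonal number theorem, $\phi$ has infinitely many nonzero coefficients, separated by arbitrarily long gaps. So it is not rational. The Poincar\'e series of $\fS_4$ is rational, and the last assertion follows.
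\end{proof}

\begin{thebibliography}{BBRS25}

\bibitem[BBRS25]{BBRS} R.~Boyd, G.~Boyde, O.~Randal-Williams and R.~J.~Sroka, \emph{Even Temperley--Lieb algebras and the dga of planar loops}, arXiv:2511.08550.

\bibitem[BH24]{BH} R.~Boyd and R.~Hepworth, \emph{The homology of the Temperley--Lieb algebras}, Geom. Topol. 28 (2024), 1437--1499.

\bibitem[BHP21]{BHP} R.~Boyd, R.~Hepworth and P.~Patzt, \emph{The homology of the Brauer algebras}, Selecta Math. 27 (2021), article 85.

\bibitem[Boy22]{Boyde} G.~Boyde, \emph{Idempotents and homology of diagram algebras}, arXiv:2212.01826.

\bibitem[CDM09]{CDM} A.~Cox, M.~De~Visscher and P.~Martin, \emph{The blocks of the Brauer algebra in characteristic zero}, Represent. Theory 13 (2009), 272--308.

\bibitem[CLM76]{CLM} F.~R.~Cohen, T.~J.~Lada and J.~P.~May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.

\bibitem[Con83]{Con} A.~Connes, \emph{Cohomologie cyclique et foncteurs $\mathrm{Ext}^n$}, C. R. Acad. Sci. Paris 296 (1983), 953--958.

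\bibitem[Dri04]{Dri} V.~Drinfeld, \emph{DG quotients of DG categories}, J. Algebra 272 (2004), 643--691.

\bibitem[FG24]{FG} A.~Fisher and D.~Graves, \emph{Cohomology of rook-Brauer algebras and their subalgebras}, arXiv:2412.14887.

\bibitem[Hep22]{Hep} R.~Hepworth, \emph{Homological stability for Iwahori--Hecke algebras}, J. Topol. 15 (2022), 2174--2215.

\bibitem[Lod87]{Lod} J.-L.~Loday, \emph{Homologies di\'edrale et quaternionique}, Adv. Math. 66 (1987), 119--148.

\bibitem[L\"of86]{Lof} C.~L\"ofwall, \emph{On the subalgebra generated by the one-dimensional elements in the Yoneda Ext-algebra}, in Lecture Notes in Math. 1183, Springer, 1986, 291--338.

\bibitem[Nak60]{Nak} M.~Nakaoka, \emph{Decomposition theorem for homology groups of symmetric groups}, Ann. of Math. 71 (1960), 16--42.

\bibitem[Pow26]{Pow} G.~Powell, \emph{Relating Brauer categories, Koszul complexes, and graph complexes}, arXiv:2604.13750.

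\bibitem[Sro24]{Sroka} R.~J.~Sroka, \emph{The homology of a Temperley--Lieb algebra on an odd number of strands}, Algebr. Geom. Topol. 24 (2024), 3527--3542.

\bibitem[SS22]{SS} S.~V~Sam and A.~Snowden, \emph{The representation theory of Brauer categories I: triangular categories}, Appl. Categ. Structures 30 (2022).

\bibitem[Ste20]{Ste1} J.~Steinebrunner, \emph{The classifying space of the one-dimensional bordism category and a cobordism model for TC of spaces}, arXiv:2004.14902.

\bibitem[Ste21]{Ste2} J.~Steinebrunner, \emph{The surface category and tropical curves}, arXiv:2111.14757.

\end{thebibliography}

\end{document}
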